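\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RC}{RC}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\begin{document}
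\title{Cherlin's problem on primitive groups of bounded relational complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cherlin asked for a rough determination of the finite primitive permutation groups of bounded relational complexity. We prove that every such group is built, by a product action, from a group in one of seven explicit families. For six of the families we prove the converse.
\end{abstract}

\maketitle

\section{Introduction}

Primitive groups in this paper are finite, and $\RC(G)$ is the relational complexity of the permutation group $G$. We call a primitive group \emph{basic} if it is almost simple, or of simple diagonal type (we allow two minimal normal subgroups), or affine with a point stabilizer that is a primitive linear group.

Our main result needs two further definitions. For a finite group $X$ and a prime $r$, let $\rk_r(X)$ be the largest rank of an elementary abelian $r$-section of $X$. The \emph{rank} of $X$ is $\rk(X):=\max_r\rk_r(X)$; the word never refers to the number of orbitals. Next, let $W$ be a vector space over $\Fb$. A \emph{restricted subgroup} of $\GL(W)$ is the image of a simply connected semisimple algebraic group under an irreducible representation with $p$-restricted highest weight. Lie rank always means the rank of the relevant algebraic group.

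\begin{thm}\label{t: main}
For every integer $k$ there is an integer $c$ with the following property. If $G$ is a basic primitive group with point stabilizer $H$ and $\RC(G)\le k$, then one of the following holds.
\begin{enumerate}
\item $G=\Sym(n)$ acts on $m$-subsets, with $m\le c$.
\item $\rk(H)\le c$.
\item $G$ is almost simple of Lie type, of Lie rank at most $c$.
\item $G$ is of diagonal type with socle $T^s$, where $T$ is of Lie type and of Lie rank at most $c$, and the group induced by $G$ on the $s$ factors has rank at most $c$.
\item $G=V\rtimes H$ is affine, and $H$ has a normal subgroup $L$ with $\rk(H/L)\le c$ that acts on an irreducible constituent of $(V\otimes\Fb)|_L$ inside a restricted subgroup of Lie rank at most $c$.
\item $G$ is almost simple classical with natural module $V$, the group $H$ is in the Aschbacher class $\mathcal S$, and the quasisimple cover in $\SL(V)$ of the socle of $H$ lies in a restricted subgroup of $\GL(V\otimes\Fb)$ of Lie rank at most $c$.
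\item $G$ is almost simple classical with natural module $V$, and $H$ is in the Aschbacher class $\mathcal C_3$, normalizing an extension field $K$ with $\dim_KV\le c$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t: converse}
For every $c$ there is a $k$ such that $\RC(G)\le k$ for every basic primitive group $G$ in one of the cases {\rm(1)--(6)} of Theorem~\ref{t: main}. The same is true in case {\rm(7)} if $\dim_KV\le2$.
\end{thm}

The other primitive groups reduce to the basic ones.

\begin{thm}\label{t: wreath}
{\rm(a)} Every primitive group $G$ lies in a wreath product $K\wr\Sym(d)$, $d\ge1$, in product action, where the group $K$ induced by $G$ on a coordinate is basic and $\RC(K)\le\RC(G)$.

{\rm(b)} As $K$ and $P$ range over primitive groups, the relational complexity of $K\wr P$ in product action is bounded if and only if both $\RC(K)$ and $\rk(P)$ are bounded.
\end{thm}

\begin{cor}\label{c: base}
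If $G$ is a basic primitive group other than a symmetric group acting on subsets, then the base size of $G$ is bounded by a function of $\RC(G)$.
\end{cor}

These results concern a problem of Cherlin \cite{cherlin2}, who asked for a rough determination of the primitive groups whose relational complexity is either bounded, or much larger than the logarithm of the degree. The problem comes from Lachlan's theory of finite homogeneous structures \cite{cherlin1,CL}. That theory describes the structures in which both the arity and the number of the relations are bounded. Here only the arity is bounded.

We summarize what was known. The second half of the problem was answered by Gill, Lod\`a and Spiga \cite{GLoS} and by Kelsey and Roney-Dougal \cite{KR}. For the first half, the only general result that we know of is the case $k=2$. This is Cherlin's conjecture on binary groups, whose proof occupies \cite{cherlin2,wiscons,GS,GHS,DGS} and was completed by Gill, Liebeck and Spiga \cite{GLS}. Beyond it there are results on particular families: symmetric and alternating groups on subsets \cite{CMS,cherlin2}, linear groups on subspaces \cite{FKR}, the groups $\PSL_2(q)$ and $\PGL_2(q)$ \cite{hudson}, and the affine groups of largest complexity \cite{dVGS}. Huang and Roney-Dougal \cite{HR} showed that the complexity of a group of diagonal type is at least $4$, and can be arbitrarily large. Gill and Liebeck \cite{GL} bounded the complexity in case (3) in terms of the Lie rank and the number of prime factors of the field degree. We rely on their work in that case, and remove the dependence on the field.

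Theorems~\ref{t: main} and~\ref{t: converse} give a necessary and sufficient condition for bounded complexity for all basic groups outside the class $\mathcal C_3$. Two things are left open. We do not decide whether the complexity is bounded in case (7) when $3\le\dim_KV\le c$. And, for a general non-basic group, we determine the possibilities for $K$, but not which subgroups of $K\wr\Sym(d)$ occur.

Our lower bounds develop two ideas from the binary case, the strongly non-binary subsets of Gill, Hunt and Spiga \cite{GHS} and the beautiful subsets of Gill and Spiga \cite{GS}. A group of complexity at most $k$ cannot tell a $k$-wise independent family from an independent one. As $k$-wise independent families can be far larger than independent ones, this forces the group to have sections that are too big for it (Lemmas~\ref{l: amplify} and~\ref{l: visible}). When all elements of $H$ have large support we use instead a configuration that we call a fan. These arguments need no list of the subgroups in class $\mathcal S$, and no computer calculation. Our upper bounds use the Helly dimension of a group, as studied by Domokos and Szab\'o \cite{DS}. We use the Classification of Finite Simple Groups throughout.

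\subsection{Structure of the paper}
The general obstructions are in \S\ref{s: kary}, and the facts that we need about simple groups are in \S\ref{s: simple}. Almost simple groups with sporadic or exceptional socle fall under (2) or (3). So Theorem~\ref{t: main} follows from \S\S\ref{s: alt}--\ref{s: affine}, which treat alternating socle, classical socle, diagonal type and affine type. We prove Theorem~\ref{t: converse} in \S\ref{s: upper}, and Theorem~\ref{t: wreath} and Corollary~\ref{c: base} in \S\ref{s: wreath}.

\section{\texorpdfstring{$k$}{k}-ary actions, fans and independent weights}\label{s: kary}

Let $G$ act on $\Omega$, not necessarily faithfully or transitively. In this section $G$ and $\Omega$ may be infinite. Tuples $I,J\in\Omega^n$ are \emph{$k$-subtuple complete} if, for every set of at most $k$ indices, some element of $G$ maps those entries of $I$ to the corresponding entries of $J$. We call $G$ \emph{$k$-ary} if any two $k$-subtuple complete tuples lie in the same $G$-orbit. The least such $k\ge2$ is $\RC(G)$.

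Until the end of \S\ref{s: affine} we fix $k\ge3$. A quantity is \emph{bounded} if it is at most some function of $k$, and \emph{large} if it exceeds a suitable function of $k$. Implied constants may depend on $k$.

\begin{lem}\label{l: basic}
If $G$ is $k$-ary on $\Omega$, then $G$ is $k$-ary on every invariant subset and on every power $\Omega^j$, and every point stabilizer $G_\alpha$ is $k$-ary on $\Omega$. If $G$ is transitive and $G_\alpha$ is $k$-ary, then $G$ is $(k+1)$-ary.
\end{lem}
\begin{proof}
Invariant subsets are clear, and a tuple over $\Omega^j$ can be read as a tuple over $\Omega$. For $G_\alpha$, adjoin $\alpha$ to both tuples. For the last statement, move the first entry of each tuple to $\alpha$.
\end{proof}

\begin{lem}\label{l: simplex}
Let $H$ be $k$-ary on $\Omega$ and let $\omega_0,\omega_0',\omega_1,\dots,\omega_k\in\Omega$. Suppose that, for $1\le i\le k$, some $u_i\in H$ maps $\omega_0$ to $\omega_0'$ and fixes $\omega_j$ for all $j\ne0,i$. Then some $h\in H$ maps $\omega_0$ to $\omega_0'$ and fixes $\omega_1,\dots,\omega_k$.
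\end{lem}
\begin{proof}
The elements $1,u_1,\dots,u_k$ show that $(\omega_0,\omega_1,\dots,\omega_k)$ and $(\omega_0',\omega_1,\dots,\omega_k)$ are $k$-subtuple complete.
\end{proof}

\begin{example}\label{ex: hyper}
Let $H$ be $k$-ary and let $E\cong\F_r^k$ be a subgroup of $H$, with basis $u_1,\dots,u_k$ and coordinates $x_1,\dots,x_k$. Consider the affine hyperplanes
\[
S_0:\ \textstyle\sum_i x_i=0,\qquad S_0':\ \sum_i x_i=1,\qquad S_j:\ x_j=0\quad(1\le j\le k).
\]
Suppose that $S\mapsto\omega_S$ is an $E$-equivariant map from the affine hyperplanes of $E$ to $\Omega$. By Lemma~\ref{l: simplex}, the tuples $(\omega_{S_0},\omega_{S_1},\dots,\omega_{S_k})$ and $(\omega_{S_0'},\omega_{S_1},\dots,\omega_{S_k})$ lie in one $H$-orbit.

Now $S_0,S_1,\dots,S_k$ have a common point and $S_0',S_1,\dots,S_k$ do not. So we reach a contradiction if we can attach sets $\supp(\omega)$ to points, $H$-equivariantly, in such a way that a family of sets $\supp(\omega_S)$ has a common point exactly when the corresponding hyperplanes do. Compare \cite{CMS} and \cite[Lemma 2.2]{DS}.
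\end{example}

We write $X_{(\Delta)}$ for the pointwise stabilizer of $\Delta$ in $X$.

\begin{lem}\label{l: natural}
Suppose that $G_\alpha$ is $k$-ary and has a normal subgroup $X=\Alt(m)$ whose only fixed point in $\Omega$ is $\alpha$. Let $\Delta\subseteq\{1,\dots,m\}$. Suppose that $t\in G\setminus G_\alpha$ commutes with $X_{(\Delta)}$, and with $t^x$ whenever $x\in X$ and $\Delta^x\cap\Delta=\emptyset$. Then $m$ is bounded in terms of $k$ and $|\Delta|$.
\end{lem}
\begin{proof}
Suppose that $m>2^{k+2}|\Delta|+6$. Choose $E\cong\F_2^k$ in $X$ such that the sets $\Delta^e$, $e\in E$, are pairwise disjoint. For $S\subseteq E$ let $\omega_S$ be the image of $\alpha$ under $\prod_{e\in S}t^e$.

Given $\omega\in\Omega$, consider the sets $\Gamma$ of size at most $2^k|\Delta|$ such that $X_{(\Gamma)}$ fixes $\omega$. They are closed under intersection, as $X_{(\Gamma)}$ and $X_{(\Gamma')}$ generate $X_{(\Gamma\cap\Gamma')}$. If there are any, let $\supp(\omega)$ be the smallest. This is equivariant for the action of $G_\alpha$ on $\{1,\dots,m\}$ through $\Aut(X)=\Sym(m)$.

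Clearly $\supp(\omega_S)\subseteq\bigcup_{e\in S}\Delta^e$. Also $\supp(\omega_{\{e\}})\neq\emptyset$, since $\omega_{\{e\}}\ne\alpha$. Let $e\in S$, and let $\Gamma$ be the union of $\supp(\omega_S)$ and the sets $\Delta^{e'}$ with $e'\in S\setminus\{e\}$. Then $X_{(\Gamma)}$ fixes $\omega_S$ and centralizes each of these $t^{e'}$, so it fixes $\omega_{\{e\}}$. Hence $\supp(\omega_{\{e\}})\subseteq\Gamma\cap\Delta^e\subseteq\supp(\omega_S)$. Example~\ref{ex: hyper} now gives a contradiction.
\end{proof}

A \emph{fan} at $\alpha$ consists of commuting elements $t_0,\dots,t_k\in G$, with $t_0\ne1$, and elements $u_1,\dots,u_k\in G_\alpha$, such that
\begin{equation}\label{e: fan}
t_j^{u_i}=t_jt_0^{\delta_{ij}}\qquad(1\le i,j\le k).
\end{equation}

\begin{lem}\label{l: fan}
If $G_\alpha$ is $k$-ary and there is a fan at $\alpha$, then $G_\alpha$ contains a non-identity element $a^hb$ with $a,b\in\langle t_0,\dots,t_k\rangle$ and $h\in G_\alpha$.
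\end{lem}
\begin{proof}
If not, then for such $a,b,h$ the equation $\alpha^{ah}=\alpha^b$ implies that $a^h=b$. Apply Lemma~\ref{l: simplex} to $G_\alpha$, with $\omega_j=\alpha^{t_j}$ for $j\geq 1$, $\omega_0=\alpha^{t_1\cdots t_k}$ and $\omega_0'=\alpha^{t_0t_1\cdots t_k}$. The resulting $h$ centralizes $t_1,\dots,t_k$ and conjugates $t_1\cdots t_k$ to $t_0t_1\cdots t_k$, which is absurd.
\end{proof}

\begin{example}\label{ex: permfan}
Let $E=\F_r^{k+1}$ act regularly on itself, with coordinates $y,x_1,\dots,x_k$. Define
\[
t_0:y\mapsto y+1,\qquad t_j:y\mapsto y+x_j,\qquad u_i:x_i\mapsto x_i-1,
\]
where each map fixes the other coordinates. These permutations are even, the $t_j$ commute, the $u_i$ lie in $E$, and \eqref{e: fan} holds.
\end{example}

\begin{example}\label{ex: linfan}
Let $U\le H\le\GL(V)$. Let $D$ be a subspace of dimension $l+1$ with $[D,U]\le C_D(U)=\langle v_0\rangle\neq0$. For $v\in D$ and $u\in U$ write $vu=v+\varphi_u(v)v_0$. The functionals $\varphi_u$ span the dual of $D/\langle v_0\rangle$. So there are $u_1,\dots,u_l\in U$ and a basis $v_0,\dots,v_l$ of $D$ with
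\begin{equation}\label{e: linfan}
v_ju_i=v_j+\delta_{ij}v_0\qquad(1\le i,j\le l).
\end{equation}
If \eqref{e: linfan} holds with $l\ge k$, then the translations by $v_0,\dots,v_k$ give a fan at $0$ in $V\rtimes H$. As $H$ contains no non-identity translation, $H$ is not $k$-ary on $V$.
\end{example}

A set of vectors is \emph{$k$-wise independent} if each of its subsets of size at most $k$ is linearly independent.

\begin{lem}\label{l: greedy}
A set $\Phi\subseteq\F_r^l$ with $|\Phi|\ge2$ has a $k$-wise independent subset of size at least $|\Phi|^{1/k}/r$. If $\Phi$ is a Cartesian product of $l$ sets of size $2$, then it has one of size at least $2^{l/k-1}$.
\end{lem}
\begin{proof}
If $\Sigma$ is a maximal such subset, then $\Phi$ is covered by at most $|\Sigma|^{k-1}$ subspaces of dimension less than $k$. Each has at most $r^{k-1}$ elements. In the second case each contains at most $2^{k-1}$ elements of $\Phi$, because its vectors are determined by at most $k-1$ coordinates.
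\end{proof}

Let $E$ be an elementary abelian $r$-group acting linearly over $\Fb$, with $r\ne p$. We regard the characters of $E$ that occur as elements of $\Hom(E,\F_r)$, and call them \emph{weights}. The next lemma is a $k$-ary relative of \cite[Example 2.2]{GHS}.

\begin{lem}\label{l: amplify}
Let the finite group $H\le\GL(W)$ be $k$-ary on $W$, and let $E\le H$ be as above. Then every $k$-wise independent set $\Sigma$ of weights of $E$ has size at most $\rk_r(H)$.
\end{lem}
\begin{proof}
For $\chi\in\Sigma$ let $\Lambda_\chi$ be the $E$-orbit of a non-zero vector of weight $\chi$. These orbits are disjoint, of size $r$. Choose elements $e_\chi\in E$ arbitrarily, and let $\tau$ be the permutation of $\bigcup_\chi\Lambda_\chi$ acting as $e_\chi$ on $\Lambda_\chi$. By $k$-wise independence, $\tau$ agrees on any $k$ points with an element of $E$. So $\tau$ is induced by an element of $H$. These permutations form an elementary abelian group of rank $|\Sigma|$.
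\end{proof}

\section{Simple groups of large rank}\label{s: simple}

An \emph{$(r,f)$-group} is a non-trivial quotient of $\SL_2(r^f)$ or, when $r=2$, a Suzuki group ${}^2B_2(2^f)$. We use the following standard facts.
\begin{itemize}
\item[(R1)] The function $\rk_r$ is subadditive in extensions, and $\rk(\Sym(n))\le n$. For $r\ne p$, a finite $r$-subgroup of $\GL_n(\Fb)$ is monomial, so it has rank at most $2n$. Hence $\rk(\GL_n(p))\le2n^2$. For simple $T$, the group $\Out(T)$ is soluble, of rank at most an absolute constant.
\item[(R2)] A finite group of $r$-rank $\rho$ has an elementary abelian $r$-subgroup of rank at least $\sqrt{\rho/2}$ (Thompson \cite[III.12.3]{huppert}, Mann \cite{mann}).
\item[(R3)] A quasisimple group that is alternating of large degree, or classical of large dimension, contains $\Alt(m)$ or $2.\Alt(m)$ with $m$ large. As $\PSL_2(r^f)\le\Alt(r^f+1)$, it then contains a $(2,f)$-group and a $(3,f)$-group with $f$ large.
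\item[(R4)] Let $X$ be quasisimple of Lie type in characteristic $r$, with bounded Lie rank and with $\rk(X)$ large. Then $X$ contains an $(r,f)$-group with $\rk(X)=O(f)$. Here $r^f$ is the size of the defining field.
\end{itemize}

\begin{lem}\label{l: rankone}
Let $Y$ be an $(r,f)$-group with $f\ge10$, let $Q=r^f$, and let $R\cong\F_r^f$ be the centre of a Sylow $r$-subgroup.
\begin{enumerate}
\item[(a)] In every non-trivial action of $Y$, the group $R$ has an orbit of size at least $\sqrt Q$.
\item[(b)] In every non-trivial $\Fb Y$-module with $p\ne r$, the group $R$ has at least $(Q-1)/2$ weights. Every character of a subgroup $E\le R$ has multiplicity at least $(Q-1)/(2|E|)-\sqrt Q$.
\end{enumerate}
\end{lem}
\begin{proof}
By the lists of subgroups in \cite[II.8.27]{huppert} and \cite{suzuki}, a proper subgroup of $Y$ meets some conjugate of $R$ in at most $\sqrt Q$ elements. This gives (a).

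For (b), identify $R$ with $\F_Q$, so that $N_Y(R)$ induces multiplication by the non-zero squares. The weights include an orbit of non-trivial characters, of size at least $(Q-1)/2$. By the evaluation of quadratic Gauss sums, the sum of this orbit has absolute value at most $\sqrt Q$ at every non-identity element. Now take inner products on $E$.
\end{proof}

\begin{lem}\label{l: primitive}
Let $P$ be a primitive group and let $M$ be a minimal normal subgroup. If $\rk(P)$ is large enough in terms of $f$, then for some prime $r$ the group $M$ has a subgroup $\F_r^f$ with a regular orbit.
\end{lem}
\begin{proof}
It is enough to find an elementary abelian $r$-subgroup with an orbit of size at least $r^f$, since we may pass to a complement of a point stabilizer. Write $M=T^j$ with $T$ simple. As $M$ is transitive, $C_P(M)$ is isomorphic to a section of $M$. So, by (R1), either $j$ or $\rk(T)$ is large in terms of $f$.

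If $T$ is abelian, then $M$ is regular. If $\rk(T)$ is large, use (R3), (R4) and Lemma~\ref{l: rankone}(a). Otherwise $j$ is large and $T$ is non-abelian. By the O'Nan--Scott theorem \cite{LPS}, a point stabilizer in $M$ is a product of proper subgroups of the factors, or a product of diagonal subgroups each involving at least two factors. So there are at least $j/2$ factors in whose product the stabilizer is a product of proper subgroups. In each of them choose an involution outside that proper subgroup.
\end{proof}

\subsection{Natural subgroups of classical groups}
Let $S$ be a simple classical group with natural module $V$, of large dimension $n$ over a field $F$ of characteristic $p$. Let $\widetilde S$ be its universal cover, acting on $V$. A \emph{frame} is a set of mutually orthogonal pairs $(e_i,f_i)$ of singular vectors with inner product $1$. In the linear case we take $e_i\in V$ and $f_i\in V^*$, with $f_i(e_j)=\delta_{ij}$.

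A frame of size $m\ge5$ determines a \emph{standard} subgroup $\SL_m(F)$ of $\widetilde S$, which acts naturally on $\langle e_i\rangle_i$, dually on $\langle f_i\rangle_i$, and trivially on the orthogonal complement. A subgroup $Y\cong\SL_m(p)$ of $\widetilde S$ is \emph{visible} if there is a frame $(e_0,f_0),\dots,(e_m,f_m)$ such that $Y$ fixes $e_0$ and $f_0$, acts naturally on the $\F_p$-span of $e_1,\dots,e_m$, and acts dually on that of $f_1,\dots,f_m$. Nothing is required on the orthogonal complement.

The next lemma adapts the method of beautiful subsets \cite{GS}.

\begin{lem}\label{l: visible}
Let $\widetilde S$ act on $\Omega$ through a homomorphism to a finite $k$-ary group $G$. Suppose that $\omega$ is fixed by a visible subgroup $\SL_m(p)$, where $2k\le m\le n/11$, but not by $\widetilde S$. Then $G_\omega$ has a section $\Sym(j)$ with $j\ge2^{m/k-1}$.
\end{lem}
\begin{proof}
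Suppose that there is no such section. Call a frame \emph{good} if its standard subgroup fixes $\omega$. We claim that if a visible $Y=\SL_{m'}(p)$ with $m'\ge m$ fixes $\omega$, then its frame of size $m'+1$ is good.

The group $Y$ acts on the standard $\SL_{m'+1}(F)$ by conjugation as the natural subgroup $\SL_{m'}(p)$ does. So the elementary matrices in row $0$ and in column $0$, which generate $\SL_{m'+1}(F)$, lie in natural or dual $\F_pY$-modules $N$. Suppose that one such $N$ moves $\omega$. Then $N_\omega=1$, so $\omega^N\cong N$ as a $Y$-set. By Lemma~\ref{l: greedy}, $N$ has a $k$-wise independent subset $\Sigma$ of size at least $p^{m/k-1}$. As $Y$ is transitive on independent $k$-tuples and $G_\omega$ is $k$-ary, every permutation of $\Sigma$ is induced by $G_\omega$. This contradiction proves the claim.

Thus there is a good frame $\mathcal F_0$ of size $m$. By the claim, any frame containing a good frame of size at least $m$ is good. Subframes of good frames are clearly good. Let $\mathcal F$ be any frame of size $m$. As $n\ge11m$, some frame $\mathcal F'$ of size $m$ is orthogonal to both $\mathcal F_0$ and $\mathcal F$. Then $\mathcal F'$ is good, and so $\mathcal F$ is good. The standard subgroups $\SL_m(F)$ generate $\widetilde S$, so $\widetilde S$ fixes $\omega$, a contradiction.
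\end{proof}

\subsection{Modules in defining characteristic}

\begin{lem}\label{l: steinberg}
Let $\mathbf X$ be a simply connected simple algebraic group of rank $\ell$ in characteristic $p$, with Steinberg endomorphism $\sigma$. Let $X\le\GL(V)$ be a quasisimple quotient of $\mathbf X^\sigma$ that is absolutely irreducible over a subfield of $\Fb$. Let $U$ be a Sylow $p$-subgroup of $X$, let $D_0=C_V(U)$, and let $D/D_0=C_{V/D_0}(U)$. Then $\dim D_0=1$, and $X$ lies in a restricted subgroup of Lie rank at most $\ell^2\dim(D/D_0)$.
\end{lem}
\begin{proof}
The dimensions are unchanged by extending scalars, so we work over $\Fb$. We use the standard theory in \cite[\S2.8]{gls3}. This gives $\dim D_0=1$. It also gives $V=L(\lambda)$ with $\langle\lambda,\beta^\vee\rangle<q_\beta$ for each simple root $\beta$, where $q_\beta$ is the power of $p$ that $\sigma$ attaches to $\beta$.

Write $L(\lambda)=\bigotimes_iL(\lambda_i)^{(p^i)}$ with the $\lambda_i$ restricted, and let $t$ be the number of non-zero $\lambda_i$. Then $X$ lies in the image of $\mathbf X^t$ acting on $\bigotimes_iL(\lambda_i)$. This is a restricted subgroup of Lie rank $\ell t$.

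For some simple root $\beta$, the set $I=\{i:\langle\lambda_i,\beta^\vee\rangle\ne0\}$ has size at least $t/\ell$. Let $v_0$ be the tensor product of the highest weight vectors. For $i\in I$, obtain $v_i$ by replacing the $i$th factor with a vector of weight $\lambda_i-\beta$. After scaling $v_i$, we have
\[
v_iu=v_i+u_\beta^{p^i}v_0\qquad(u\in U),
\]
where $u_\beta$ is the $\beta$-coordinate of $u$. This coordinate ranges over a field of order at least $q_\beta$, and $p^i<q_\beta$ for $i\in I$. So the functions $u\mapsto u_\beta^{p^i}$ are linearly independent, and $\dim(D/D_0)\ge|I|\geq t/\ell$.
\end{proof}

\section{Groups with alternating socle}\label{s: alt}

\begin{prop}\label{p: alt}
Let $G$ be a $k$-ary primitive group with socle $\Alt(n)$. Then case {\rm(1)} or {\rm(2)} of Theorem~\ref{t: main} holds.
\end{prop}
\begin{proof}
We may assume that $n$ is large. Let $H=G_\alpha$.

\smallskip\noindent\textsc{The group $H$ is intransitive.} Here $G$ acts on $m$-subsets, with $m<n/2$. In this action $\RC(\Sym(n))=2+\lfloor\log_2m\rfloor$ by \cite{CMS}, and $\RC(\Alt(n))\ge n-3$ by \cite{cherlin2}. So (1) holds.

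\smallskip\noindent\textsc{The group $H$ is imprimitive.} Here $\alpha$ is a partition into $a$ blocks of size $b$. We show that $a$ and $b$ are bounded, contrary to the size of $n$.

Suppose that $b>2^k$. Let $E\cong\F_2^k$ act regularly on a subset of each of two blocks, and trivially elsewhere. For a hyperplane $S$, obtain $\omega_S$ from $\alpha$ by exchanging the two copies of $S$. Let $\supp(\omega)$ be the set of points whose blocks in $\alpha$ and in $\omega$ meet in fewer than $b/2$ points. Then $\supp(\omega_S)$ consists of the two copies of $S$, contrary to Example~\ref{ex: hyper}.

Suppose that $a\ge12(k+1)$. Choose disjoint clusters $C_{i,x}$ of four blocks each, for $i\in\Z/(k+1)$ and $x\in\Z/3$. Identify the clusters with one another, respecting the blocks, and let $B_{i,x}$ be the first block of $C_{i,x}$. Let $e_i\in H$ map each $C_{i,x}$ to $C_{i,x+1}$ and fix everything else.

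Choose an even permutation $t$ of the union of a cluster and a fifth block, such that the first and fifth blocks lie in the same part of the join of $\alpha$ and $\alpha^t$. Let $t_{i,x}$ be the copy of $t$ on $C_{i,x}\cup B_{i+1,x}$, and put $\omega_i=\alpha^{t_{i,0}t_{i,1}t_{i,2}}$. Then $\omega_i$ is fixed by $e_ie_{i+1}$, and by $e_j$ for $j\ne i,i+1$. So Lemma~\ref{l: simplex} applies to $H$, with $u_i=e_1\cdots e_i$ and $\omega_0'=\omega_0^{e_1}$.

It follows that the joins of $\alpha,\omega_0,\omega_1,\dots,\omega_k$ and of $\alpha,\omega_0',\omega_1,\dots,\omega_k$ have equally many parts. They have the same number of parts containing none of the $B_{i,x}$. But the $B_{i,x}$ lie in three parts of the first join, and in one part of the second. This is a contradiction.

\smallskip\noindent\textsc{The group $H$ is primitive.} By \cite{LS}, every non-identity element of $H$ moves at least $2(\sqrt n-1)$ points. Suppose that $\rk(H)$ is large. By Lemma~\ref{l: primitive}, there is a prime $r$ such that $n\ge r^{2k+4}$ and $H$ has a subgroup $E\cong\F_r^{k+1}$ with a regular orbit $O$. Example~\ref{ex: permfan} gives a fan at $\alpha$ with $t_j\in\Alt(O)$ and $u_i\in E$. By Lemma~\ref{l: fan}, some non-identity element of $H$ moves at most $2r^{k+1}$ points, a contradiction. So (2) holds.
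\end{proof}

\section{Groups with classical socle}\label{s: classical}

In this section $G$ is a $k$-ary almost simple primitive group with classical socle $S$, and $H=G_\alpha$. The natural module $V$ has dimension $n$ over a field $F$ of characteristic $p$. We assume that $n$ is large, since otherwise case (3) holds. Let $\widehat S\le\SL(V)$ be the quasisimple matrix group, and let $\widehat H$ be the preimage in $\widehat S$ of $H\cap S$. By Aschbacher's theorem, $H$ lies in one of the classes $\mathcal C_1,\dots,\mathcal C_8,\mathcal S$, for which we follow \cite{KL}.

For $x\in\PGL(V)$ let $\nu(x)$ be the least codimension of an eigenspace of a lift of $x$ on $V\otimes\Fb$. This function is subadditive, and its restriction to $S$ is $\Aut(S)$-invariant. We shall consider the condition
\begin{equation}\label{e: nu}
\nu(x)\ge\sqrt n/2\quad\text{for all }x\in H\cap S\text{ with }x\ne1.
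\end{equation}

\begin{lem}\label{l: regular}
Assume \eqref{e: nu}, and let $r\ne p$ be prime.
\begin{enumerate}
\item[(a)] There is no subgroup $E\cong\F_r^{k+1}$ of $\widehat H$ such that $n>64|E|^2$ and every character of $E$ has multiplicity at least $4|E|$ in $V\otimes\Fb$.
\item[(b)] If $\widehat H$ contains an $(r,f)$-group, then $f$ is bounded. If $\widehat H$ contains $\Alt(m)$ or $2.\Alt(m)$, then $m$ is bounded.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $E$ is as in (a). We first find a totally singular submodule $M\cong FE$. Run through the homogeneous components of $V|_E$. In each, choose a non-zero vector $v$ that is orthogonal to the submodules chosen so far, and whose $E$-orbit spans a totally singular subspace. This imposes fewer than $|E|$ linear conditions and at most $|E|+1$ homogeneous quadratic conditions on at least $4|E|$ variables. (In the unitary case all three numbers double over the fixed field.) So $v$ exists by the Chevalley--Warning theorem. Each $v$ generates an irreducible module, as $E$ is abelian, and we let $M$ be the sum of these modules.

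The number of totally singular complements to $M^\perp$ is a power of $p$, so $E$ fixes one of them. In the linear case we take an invariant complement to $M$. In either case $\SL(M)$ is a standard subgroup, on which $E$ acts through its restriction to $M$. Choose a basis of $M$ that $E$ permutes regularly. Example~\ref{ex: permfan} gives a fan at $\alpha$ whose $t_j$ are permutation matrices in $\SL(M)$. By Lemma~\ref{l: fan}, $H\cap S$ has an element $x\ne1$ with $\nu(x)\le4|E|<\sqrt n/2$, contrary to \eqref{e: nu}.

Part (b) follows from (a), Lemma~\ref{l: rankone}(b) and (R3).
\end{proof}

\begin{prop}\label{p: classical}
One of the cases {\rm(2)}, {\rm(6)}, {\rm(7)} of Theorem~\ref{t: main} holds.
\end{prop}
\begin{proof}
\textsc{The class $\mathcal C_2$, with at least $12(k+1)$ summands.} Here $\alpha$ is a decomposition of $V$ into isometric summands, which are non-degenerate and orthogonal if there is a form. We repeat the cluster argument of Proposition~\ref{p: alt}, with summands as blocks. The elements $e_i$ are commutators of isometries, so they lie in $\widehat S$. The quasisimple classical group on the sum of five blocks is irreducible and has no proper subgroup of index at most $5$. So it contains an element $t$ that does not preserve the decomposition, and we may order the five blocks as required. The join of several decompositions is the finest direct decomposition that they all refine. Its number of summands is preserved by semilinear maps and by duality. Thus we reach the same contradiction.

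\smallskip\noindent\textsc{The rest of $\mathcal C_2$, and the classes $\mathcal C_1,\mathcal C_3,\mathcal C_4,\mathcal C_5,\mathcal C_8$.} Define $b$ as follows:
\begin{itemize}
\item $b=n$ in $\mathcal C_1$, $\mathcal C_5$ and $\mathcal C_8$;
\item $b$ is the dimension of a summand in $\mathcal C_2$;
\item $b=\dim_KV$ in $\mathcal C_3$;
\item $b=\dim V_1\ge\dim V_2$ in $\mathcal C_4$, where $V=V_1\otimes V_2$.
\end{itemize}
Choose $r\in\{2,3\}\setminus\{p\}$. By (R1) and \cite[Chapter 4]{KL}, $\rk_r(H)=O(b)$.

Suppose that $b$ is large, and let $m=\lfloor b/20\rfloor$. Then a visible subgroup $\SL_m(p)$ fixes $\alpha$. Indeed, in $\mathcal C_1$ and $\mathcal C_2$ a standard subgroup $\SL_m(F)$ fixes $\alpha$. In the other classes $\widehat H$ contains a quasisimple classical group of dimension $b$. Take a frame $(e_i,f_i)_{0\le i\le m}$ of its natural module, and the subgroup $\SL_m(p)$ on the last $m$ pairs. We get a suitable frame of $V$ by multiplying all the $f_i$ by one scalar in $\mathcal C_3$, $\mathcal C_5$ and $\mathcal C_8$, and by taking $(e_i\otimes u,f_i\otimes u')$ with $(u,u')=1$ in $\mathcal C_4$. When $S$ is linear, we read $f_i$ as the $F$-linear functional that it defines through the form or the trace.

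By Lemma~\ref{l: visible}, $\rk_r(H)\ge\lfloor2^{m/k-1}/r\rfloor$, a contradiction. So $b$ is bounded. As $n$ is large, $H$ is in $\mathcal C_3$ and (7) holds.

\smallskip\noindent\textsc{The class $\mathcal C_6$.} Here $n=r^m$ and $H$ normalizes an absolutely irreducible $r$-group $R$ of symplectic type, with $r\ne p$. The image of $R$ is self-centralizing in $\PGL(V)$, and its non-identity elements have $\nu\ge n/2$. A non-identity element of $H\cap S$ lies in this image or has a non-trivial commutator in it, so it has $\nu\ge n/4$. Thus \eqref{e: nu} holds.

If $m$ is large, then $R\cap\widehat S$ has a subgroup $E\cong\F_r^{k+1}$ containing no non-identity scalar. Every character of $E$ has multiplicity $n/|E|$, contrary to Lemma~\ref{l: regular}(a). So $m$ is bounded, and (2) holds.

\smallskip\noindent\textsc{The class $\mathcal C_7$.} Here $V=V_1\otimes\dots\otimes V_t$, with $\dim V_i=b$ and $t\ge2$. A non-scalar map $z_1\otimes\dots\otimes z_t$ has $\nu\ge n/b\ge\sqrt n$, as one sees by triangularizing all the factors except a non-scalar one. Every non-identity element of $H\cap S$ has a non-trivial commutator of this form with an element of $\prod_i\PGL(V_i)$. So \eqref{e: nu} holds. But $b$ or $t$ is large, so $\widehat H$ contains a large alternating group, acting on one factor or permuting the factors. This contradicts Lemma~\ref{l: regular}(b).

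\smallskip\noindent\textsc{The class $\mathcal S$.} Let $X$ be the socle of $H$, and let $\widehat X\le\widehat S$ be its quasisimple cover. We may assume that $\rk(X)$ is large, since otherwise (2) holds.

Suppose first that $X=\Alt(m)$ and $V$ is the fully deleted permutation module. As $H=N_G(X)$ is almost simple, $\alpha$ is the only fixed point of $X$. Let $\Delta$ be a set of $j$ coordinates, with $j$ prime to $p$. Let $V_\Delta$ be the space of vectors supported on $\Delta$ with coordinate sum $0$. It is non-degenerate, of dimension $j-1$. The quasisimple classical group on $V_\Delta$ centralizes $X_{(\Delta)}$, and commutes with its conjugates belonging to sets disjoint from $\Delta$. We can choose $j$, below an absolute constant, so that this group has order greater than $j!\ge|C_H(X_{(\Delta)})|$. It then contains an element $t\notin H$, and Lemma~\ref{l: natural} bounds $m$, a contradiction.

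In all other cases \eqref{e: nu} holds: for $n>10$ this is a theorem of Guralnick and Saxl \cite[Theorem 7.1]{GuSa}. By Lemma~\ref{l: regular}(b), (R3) and (R4), $X$ is of Lie type in characteristic $p$, with bounded Lie rank. Define $U$, $D_0=\langle v_0\rangle$ and $D$ for $\widehat X$ as in Lemma~\ref{l: steinberg}. If $\dim D$ is bounded, then (6) holds. Suppose that $\dim D$ is large.

Assume that $S$ is linear. Let $\varphi\ne0$ be a functional fixed by $U$. It vanishes on $D_0=[D,U]$. Apply Example~\ref{ex: linfan} to $D\cap\ker\varphi$, and for $v\in\langle v_0,\dots,v_k\rangle$ define
\[
t(v):x\mapsto x+\varphi(x)v.
\]

Assume instead that there is a form. Its invariance and \eqref{e: linfan} show that $v_0$ is singular and orthogonal to $D$. So $D$ has a totally singular subspace of dimension $k+2$ containing $v_0$. Apply Example~\ref{ex: linfan} to this subspace, put $w=v_{k+1}$, and for $v\in\langle v_0,\dots,v_k\rangle$ define
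\[
t(v):x\mapsto x+(x,w)v-\epsilon(x,v)w,
\]
where $\epsilon=-1$ if $S$ is symplectic and $\epsilon=1$ otherwise.

In both cases $v\mapsto t(v)$ is an injective homomorphism into $S$, with $\nu(t(v))\le2$ and $t(v)^{u_i}=t(vu_i)$ for $i\le k$. So the $t(v_j)$ and the $u_i$ form a fan at $\alpha$. By Lemma~\ref{l: fan}, $H\cap S$ has an element $x\ne1$ with $\nu(x)\le4$, contrary to \eqref{e: nu}.
\end{proof}

\section{Groups of diagonal type}\label{s: diag}

Let $G$ be of diagonal type with socle $T^s$. The points are the cosets $[x_1,\dots,x_s]$ of the diagonal subgroup of $T^s$. The stabilizer $H$ of $[1,\dots,1]$ satisfies $\Inn(T)\le H\le\Aut(T)\times P$. Here $P$ is the group induced on the factors, and it is primitive or trivial.

\begin{prop}
If $G$ is $k$-ary, then case {\rm(2)} or {\rm(4)} of Theorem~\ref{t: main} holds.
\end{prop}
\begin{proof}
Suppose that $T$ contains $\Alt(2^{k+1})$. Take $t_j,u_i\in T$ as in Example~\ref{ex: permfan}, with $r=2$. For an involution $t$ put $\omega(t)=[t,1,\dots,1]$. If $(\varphi,\pi)\in H$ maps $\omega(t)$ to $\omega(t')$, then $t^\varphi=t'$. Indeed, $\pi$ must fix the first coordinate when $s\ge3$, and $[1,t]=[t,1]$ when $s=2$. Apply Lemma~\ref{l: simplex} to the points $\omega(t_j)$, $\omega(t_1\cdots t_k)$ and $\omega(t_0t_1\cdots t_k)$. We obtain an automorphism of $T$ that fixes $t_1,\dots,t_k$ but not their product, a contradiction. So $T$ has bounded order, or is of Lie type with bounded Lie rank.

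It remains to bound $\rk(P)$. Suppose that it is large. The subgroup $H\cap P$ is normal in $P$, with quotient a section of $\Out(T)$, so it is non-trivial. By Lemma~\ref{l: primitive}, it has a subgroup $E\cong\F_r^k$ with a regular orbit, and $s\ge r^{k+1}$. Identify the orbit with $E$, and fix $1\ne x\in T$. For a hyperplane $S$ let $\omega_S$ have entry $x$ on $S$ and $1$ elsewhere. If more than half of the entries of a point $\omega$ are equal, let $\supp(\omega)$ be the set of remaining coordinates. Then $\supp(\omega_S)=S$, contrary to Example~\ref{ex: hyper}.
\end{proof}

\section{Groups of affine type}\label{s: affine}

We begin with a single tensor factor. An $r$-group is of \emph{symplectic type} if all its characteristic abelian subgroups are cyclic. By a theorem of P.~Hall \cite[III.13.10]{huppert}, it is the central product of a trivial or extraspecial group with a cyclic, dihedral, semidihedral or quaternion group.

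\begin{lem}\label{l: factor}
Let $W$ be a vector space over $\Fb$, let the finite group $H\le\GL(W)$ be $k$-ary on $W$, and let $X$ be an irreducible normal subgroup of $H$.
\begin{enumerate}
\item[(a)] If $X$ is an $r$-group of symplectic type, then $\rk(\Aut(X))$ is bounded.
\item[(b)] If $X$ is quasisimple of large rank, then $X$ is of Lie type in characteristic $p$ with bounded Lie rank, and $X$ lies in a restricted subgroup of bounded Lie rank.
\end{enumerate}
\end{lem}
\begin{proof}
By Schur's lemma, $\rk_r(H)\le\rk_r(\Aut(X))+1$ for all $r$.

(a) Let the extraspecial factor have order $r^{1+2m}$, with $m=0$ if it is trivial. The Frattini subgroup $\Phi$ of $X$ is cyclic, of index at most $r^{2m+2}$. The automorphisms that are trivial on $\Phi$ and on $X/\Phi$ embed in $\Phi^{2m+2}$. So $\rk(\Aut(X))=O(m^2+1)$. If $m$ is large, the extraspecial factor has a subgroup $E\cong\F_r^{m-1}$ that meets its centre trivially, and all $r^{m-1}$ characters of $E$ are weights. Lemmas~\ref{l: greedy} and~\ref{l: amplify} give $r^{(m-1)/k-1}=O(m^2)$. So $m$ is bounded.

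(b) Suppose that $X$ is alternating of large degree $n$, or classical of large dimension $n$. Choose $r\in\{3,5,7\}$ different from $p$ and from the natural characteristic of $X$. Then $\rk_r(H)=O(n)$. In the alternating case put $m=n$ and $Y=X$. In the classical case put $m=\lfloor n/20\rfloor$, and let $Y=\Alt(m)$ consist of the even permutation matrices in a standard subgroup $\SL_m$.

Let $s=\lfloor m/r\rfloor-2$, and let $e_1,\dots,e_s\in Y$ be the elements of order $r$ lying over $s$ disjoint $r$-cycles. They generate a group $E\cong\F_r^s$, and $N_Y(E)$ induces all signed permutations of this basis. We claim that no weight of $E$ has $w\ge2$ non-zero coordinates.

If $w>s/2$, then sign changes give at least $2^{s/2}$ weights, contrary to Lemmas~\ref{l: greedy} and~\ref{l: amplify}. If $2\le w\le s/2$, then keep $w-2$ of the non-zero coordinates in place. On the remaining positions take a graph with no cycle of length at most $k$, and with at least $(s/2)^{1+1/k}$ edges. Such a graph exists by the deletion method of Erd\H os \cite{erdos}. For each edge we obtain a weight by moving the other two non-zero coordinates to its ends. Any non-empty set of at most $k$ edges has a leaf, so these weights are $k$-wise independent. As $\rk_r(H)=O(s)$, this contradicts Lemma~\ref{l: amplify}, and the claim follows.

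Thus $e_2$ acts trivially on the non-zero space $[W,e_1]$. So does every conjugate of $e_2$ under $C_X(e_1)$.

In the classical case these conjugates generate a group containing a standard subgroup $\SL_{m-r}$. This subgroup fixes a non-zero vector and $X$ does not. So Lemma~\ref{l: visible} contradicts $\rk_r(H)=O(n)$.

In the alternating case they generate the full preimage of $\Alt(m-r)$. So $Z(X)$ fixes a non-zero vector, and $X=\Alt(m)$. Now Lemma~\ref{l: natural} bounds $m$: apply it in $W\rtimes H$, with $\Delta$ the support of $e_1$ and with $t$ the translation by a non-zero vector of $[W,e_1]$. This is again a contradiction.

Hence $X$ is of Lie type with bounded Lie rank, say in characteristic $r$. If $r\ne p$, then (R4) and Lemmas~\ref{l: rankone}(b), \ref{l: greedy} and~\ref{l: amplify} give
\[
\big((r^f-1)/2\big)^{1/k}/r\le\rk_r(H)=O(f)
\]
with $f$ large, which is false. So $r=p$. Example~\ref{ex: linfan} shows that $\dim(D/D_0)<k$ in Lemma~\ref{l: steinberg}, and that lemma completes the proof.
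\end{proof}

\begin{prop}
Let $G=V\rtimes H$ be a $k$-ary basic affine group. Then case {\rm(2)} or {\rm(5)} of Theorem~\ref{t: main} holds.
\end{prop}
\begin{proof}
Every normal subgroup of $H$ is homogeneous on $V$. So the generalized Fitting subgroup $N$ of $H$ is the central product of groups $N_i$, each of which is a component or a group $O_r(H)$ of symplectic type with $r\ne p$. Moreover $C_H(N)=Z(N)$ is cyclic.

The $\F_p$-span of $N$ in $\End(V)$ is a simple algebra. Let $H_0$ be the centralizer in $H$ of its centre, so that $H/H_0$ is cyclic. Let $W$ be an eigenspace of that centre on $V\otimes\Fb$. Then $H_0$ is the stabilizer of $W$. It is faithful on $W$, since the other eigenspaces are Galois conjugates of $W$. By Lemma~\ref{l: basic}, $H$ is $k$-ary on $V\otimes\Fb$. An element that maps a non-zero vector of $W$ into $W$ lies in $H_0$, so $H_0$ is $k$-ary on $W$.

As $W$ is homogeneous for $N$, we have $W=\bigotimes_iW_i\otimes W'$, where $N_i$ acts on the factor $W_i$ alone, and irreducibly. The group $H_0$ permutes the algebras $A_i=\End(W_i)$ spanned by the $N_i$.

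\smallskip\noindent\textsc{Step 1: the individual factors.} Suppose that $\dim W_i>1$, and write $W=W_i\otimes U$. We claim that $H_0\cap A_i$ is $k$-ary on $W_i$. Let $(w_j)$ and $(w_j')$ be $k$-subtuple complete for this group; we may assume that $w_1\neq0$. Tensoring with a basis of $U$, we find $h\in H_0$ that maps $w_j\otimes u$ to $w_j'\otimes u$ for all $j$ and all $u\in U$. The subspaces $w_1\otimes U$ and $w_1'\otimes U$ are invariant under each of our algebras except $A_i$. So $h$ normalizes $A_i$, and $h=h_1\otimes h_2$. Then $h_2$ is scalar, which proves the claim.

Thus Lemma~\ref{l: factor} applies to every non-abelian $N_i$. Let $L$ be the product of the components whose rank is large in the sense of Lemma~\ref{l: factor}(b). It is normal in $H$. Note that $\rk_r(\Aut(N_i))$ is bounded unless $r=p$ and $N_i\le L$.

\smallskip\noindent\textsc{Step 2: many factors at once.} Let $b$ be the number of components, and let $M$ be the subgroup of $H_0$ that normalizes every $N_i$. For a prime $r$, put $M_r=M$ if $r\ne p$ and $M_p=C_M(L)$, and let $\rho_r=\rk_r(M_r)$.

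By (R2), $M_r$ has an elementary abelian $r$-subgroup $E$ of rank at least $\sqrt{\rho_r/2}-1$ with $E\cap Z(N)=1$. Take a minimal set of factors, say $N_1,\dots,N_l$, on whose product $E$ acts faithfully by conjugation. By Step 1, $\rho_r=O(l^2+1)$. By minimality, for each $i\le l$ there is $g_i\in E$ that centralizes $N_j$ for all $j\le l$ with $j\ne i$, but does not centralize $N_i$.

Write $W=W_1\otimes\dots\otimes W_l\otimes U$. Then $g_i=x_i\otimes y_i$, where $x_i\in\GL(W_i)$ is not scalar and $y_i\in\GL(U)$. After scaling, $x_i^r=y_i^r=1$. The $y_i$ commute, so they have a common eigenvector $u$.

Suppose that $r=p$. Then the $y_i$ fix $u$. Choose $a_i,a_i'\in W_i$ with $a_ix_i=a_i\ne0$ and $a_i'x_i=a_i'+a_i$. Put $v_0=a_1\otimes\dots\otimes a_l\otimes u$, and obtain $v_j$ by replacing $a_j$ with $a_j'$. Then $v_jg_i=v_j+\delta_{ij}v_0$. So $l<k$ by Example~\ref{ex: linfan}, and $\rho_p$ is bounded.

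Suppose that $r\ne p$. Each $x_i$ has two distinct eigenvalues. So the weights of $\langle g_1,\dots,g_l\rangle\cong\F_r^l$ include a product of $l$ sets of size $2$. Lemmas~\ref{l: greedy} and~\ref{l: amplify} give
\begin{equation}\label{e: cube}
2^{l/k-1}\le\rk_r(H_0)\le\rho_r+b,\qquad\text{where }\rho_r=O(l^2+1).
\end{equation}

\smallskip\noindent\textsc{Step 3: conclusion.} The order of a non-abelian simple group is divisible by $2$, and by $3$ or $5$. So $\rho_r\ge b/2$ for some $r\in\{2,3,5\}\setminus\{p\}$. For this prime, \eqref{e: cube} bounds $l$, and hence $b$. Then \eqref{e: cube} bounds $\rho_r$ for every $r\ne p$.

Finally, $M/LC_M(L)$ embeds in a product of at most $b$ outer automorphism groups of simple groups. So $\rk(H/L)$ is bounded. If $L=1$, then (2) holds. Otherwise $L$ acts on $\bigotimes_{N_i\le L}W_i$ inside the tensor product of at most $b$ restricted subgroups of bounded Lie rank, and (5) holds.
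\end{proof}

This completes the proof of Theorem~\ref{t: main}.

\section{Upper bounds}\label{s: upper}

In this section ``bounded'' means bounded in terms of $c$. The \emph{Helly dimension} $\kappa(X)$ of a finite group $X$ is the least $\kappa\geq1$ such that a family of cosets in $X$ has a common element whenever any $\kappa$ of them do \cite{DS}.

The elements that map one point to another form a coset, if there are any, and every coset arises in this way. So $\max(2,\kappa(X))$ is the largest complexity of an action of $X$. The next lemma and its proof are those of \cite[Lemma 2.4]{DS}, adapted to actions.

\begin{lem}\label{l: extension}
Let $N$ be normal in the finite group $G$. Then $\kappa(G)\le\kappa(N)\kappa(G/N)$, and $\RC(G)\le\RC(N)\kappa(G/N)$ in every action of $G$.
\end{lem}
\begin{proof}
We prove the second statement. Let $a=\RC(N)$, and let $I,J$ be $a\kappa(G/N)$-subtuple complete. For each set of at most $a$ indices, the elements that map those entries of $I$ to those of $J$ project to a coset in $G/N$. Any $\kappa(G/N)$ of these cosets meet, so they all contain some $gN$. Then $I^g$ and $J$ are $a$-subtuple complete for $N$.
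\end{proof}

\begin{lem}\label{l: cut}
Suppose that every tuple $I$ has a subtuple $I_0$ of length at most $a$ whose stabilizer $G_{I_0}$ has a normal subgroup $N$ that fixes $I$ and satisfies $\kappa(G_{I_0}/N)\le b$. Then $\RC(G)\le\max(2,a+b)$.
\end{lem}
\begin{proof}
Let $I,J$ be $(a+b)$-subtuple complete. We may assume that they agree on $I_0$. For each $j$, the elements of $G_{I_0}$ that map the $j$th entry of $I$ to that of $J$ form the full preimage of a coset in $G_{I_0}/N$. Any $b$ of these cosets meet, so they all do.
\end{proof}

\begin{prop}\label{p: helly}
If $\rk(X)\le c$, then $\kappa(X)$ is bounded.
\end{prop}
\begin{proof}
Suppose first that $X$ is an $r$-group. Let $C_0,\dots,C_j$ be a minimal family of cosets with empty intersection, and choose $x_i\in\bigcap_{l\ne i}C_l$. After translating, $x_0=1$, and so $C_1,\dots,C_j$ are subgroups. Then none of $x_1,\dots,x_j$ lies in the group generated by the others. By the Burnside basis theorem $j\le c$. So $\kappa(X)\le c+1$. The same bound holds if $X$ is nilpotent, since cosets then factor over the Sylow subgroups.

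If $X$ is soluble, then its quotient by the Fitting subgroup embeds in a product of soluble linear groups of degree at most $c$. By Zassenhaus's theorem this quotient has bounded derived length, and Lemma~\ref{l: extension} applies.

Suppose that $X$ is simple. By (R3) and (R4), $X\le\GL_d(p)$ for some prime $p$ and some bounded $d$. For $J\le X$ let $J^+$ be the subgroup generated by the $p$-elements of $J$. Every proper subgroup of $J^+$ has index at least $p$. So, in any action, every tuple $I$ has a subtuple of length at most $d^2$ whose stabilizer $J$ is such that $J^+$ fixes $I$. By the Frattini argument and the Schur--Zassenhaus theorem, $J/J^+$ is a quotient of a $p'$-subgroup of $J$. By Jordan's theorem it has an abelian normal subgroup of bounded index. So Lemmas~\ref{l: extension} and~\ref{l: cut} bound $\kappa(X)$.

In general, $X$ has a normal series with four factors: a soluble group, a product of at most $c$ simple groups, a soluble group, and a group of order at most $c!$. Now apply Lemma~\ref{l: extension}.
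\end{proof}

A semisimple algebraic group in positive characteristic has infinite Helly dimension \cite{DS}. The next lemma lets us follow the characteristic zero argument of \cite{DS} nevertheless.

\begin{lem}\label{l: components}
Let $\mathbf Y\le\GL(W)$ be a restricted subgroup of Lie rank at most $c$. Let $\mathbf K$ be the intersection of $\mathbf Y$ with any collection of stabilizers of vectors and of restricted subgroups of Lie rank at most $c$. Then $\rk(\mathbf K/\mathbf K^\circ)$ is bounded.
\end{lem}
\begin{proof}
The simply connected cover of $\mathbf Y$ embeds in $\GL_d(\Fb)$ with $d$ bounded, and the latter group is locally finite. So, for $r\ne p$, the $r$-rank of $\mathbf K/\mathbf K^\circ$ is at most $2d$ by (R1).

The group $\mathbf Y$ is a product of boundedly many root subgroups. As the highest weight is restricted, the entries of a root element $x_\beta(t)$ on $W$ are polynomials in $t$ of degree at most a bounded multiple of $p$. So $\mathbf Y$ is a closed subvariety of $\End(W)$ of degree at most $p^e$, with $e$ bounded. The same holds for the other restricted subgroups. A variety of degree at most $p^e$ is cut out by polynomials of degree at most $p^e$ \cite[Proposition 3]{heintz}, and fixing a vector is a condition of degree $1$.

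Now apply B\'ezout's inequality repeatedly, starting from $\mathbf Y$. At each stage, cut every component that is not contained in $\mathbf K$ by one of these equations that does not vanish on it. This stops after at most $\dim\mathbf Y+1$ stages. So $|\mathbf K/\mathbf K^\circ|\le p^{e(\dim\mathbf Y+1)}$, which bounds the $p$-rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: converse}]
By Lemmas~\ref{l: basic} and~\ref{l: extension} and Proposition~\ref{p: helly}, it suffices to find a normal subgroup of $G$ or of $H$ that has bounded complexity and whose quotient has bounded rank.

\smallskip\noindent\textsc{Cases (1) and (2).} The first is in \cite{CMS}. In the second, take the trivial subgroup of $H$.

\smallskip\noindent\textsc{Case (3).} Gill and Liebeck show that, if $G$ is primitive with socle $S$ of Lie rank $\ell$, then every strictly decreasing chain of pointwise stabilizers in $S$ has length at most $174\ell^8$. (This is the bound from which they deduce \cite[Corollary 3]{GL}.) By Lemma~\ref{l: cut}, $\RC(S)$ is bounded.

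\smallskip\noindent\textsc{Case (4).} The stabilizer in $\Inn(T)$ of a tuple is the centralizer of a subset of $T$. As $T$ is linear of bounded degree, chains of centralizers have bounded length. So $\RC(\Inn(T))$ is bounded, and $H/\Inn(T)\le\Out(T)\times P$ has bounded rank.

\smallskip\noindent\textsc{Case (5).} Let $W$ be the constituent and $\mathbf Y$ the restricted subgroup. As $V|_L$ is homogeneous, $V$ embeds as an $L$-set in a power of $W$. So it suffices to bound the complexity of $L$ on $W$. Every tuple $I$ of vectors has a subtuple $I_0$ of length at most $\dim\mathbf Y$ whose stabilizer $\mathbf K$ in $\mathbf Y$ has the same dimension as that of $I$. Then $\mathbf K^\circ$ fixes $I$. By Lemma~\ref{l: components} and Proposition~\ref{p: helly}, we may apply Lemma~\ref{l: cut} with $N=L\cap\mathbf K^\circ$.

\smallskip\noindent\textsc{Case (6).} By case (3) we may assume that $n=\dim V$ is large in terms of $c$. We bound $\RC(\widehat S)$, in the notation of \S\ref{s: classical}. For a point $\omega$, let $\widehat X_\omega\le\widehat S$ be the quasisimple cover of the socle of $G_\omega$. Let $\mathbf M_\omega$ be the intersection of all restricted subgroups of Lie rank at most $c$ that contain $\widehat X_\omega$.

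We claim that $\mathbf M_\omega\cap\widehat S$ fixes $\omega$. Every automorphism of $S$ is induced by a composite of a conjugation, a field automorphism and possibly the inverse transpose map. These all permute the restricted subgroups of Lie rank at most $c$. So $G_\omega$ normalizes the image of $\mathbf M_\omega\cap\widehat S$ in $S$. This image is non-trivial. It is proper, as its $r$-rank is bounded for $r\ne p$. The maximality of $G_\omega$ now proves the claim.

Every tuple $I$ has a non-empty subtuple $I_0$ of bounded length such that $\mathbf K=\bigcap_{\omega\in I_0}\mathbf M_\omega$ has the same dimension as $\bigcap_{\omega\in I}\mathbf M_\omega$. By the claim, $N=\mathbf K^\circ\cap\widehat S$ fixes $I$. The stabilizer $J$ of $I_0$ in $\widehat S$ normalizes $\mathbf K$. The group $(J\cap\mathbf K)/N$ has bounded rank by Lemma~\ref{l: components}. The group $J/(J\cap\mathbf K)$ is a section of $\prod_{\omega\in I_0}\widehat S_\omega/\widehat X_\omega$, so it too has bounded rank. Now apply Lemma~\ref{l: cut}.

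\smallskip\noindent\textsc{Case (7) with $\dim_KV\le2$.} If $\dim_KV=1$, we are in case (2). So let $\dim_KV=2$, and let $a=[K:F]$, a prime. The points correspond to conjugates of $K$ in $\End_F(V)$. For a non-empty tuple $I$, let $R$ be the algebra generated by its fields, and let $C_I=\End_R(V)$.

If $V$ is a simple $R$-module, then $C_I$ is a field whose degree over $F$ divides $2a$. Otherwise $V$ has two composition factors, each of dimension $a$ and with endomorphism field of degree $1$ or $a$. If $V$ is semisimple, then $\dim_FC_I$ is a sum of four numbers from $\{0,1,a\}$. If not, let $V_1$ be its unique simple submodule. Then $C_I$ maps onto a subfield of $\End_R(V_1)$ with kernel $\Hom_R(V/V_1,V_1)$, so $\dim_FC_I$ is a sum of two such numbers.

Thus $\dim_FC_I$ takes boundedly many values, and $C_I=C_{I_0}$ for a subtuple $I_0$ of bounded length. Apply Lemma~\ref{l: cut} to $\widehat S$ with $N=C_I\cap\widehat S$. The relevant quotient embeds in a product of $|I_0|$ cyclic Galois groups.
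\end{proof}

\section{Wreath products and base sizes}\label{s: wreath}

\begin{proof}[Proof of Theorem~\ref{t: wreath}]
(a) We can write $\Omega=\Delta^d$ and $G\le K\wr\Sym(d)$, where the group $K$ induced on the first coordinate by its stabilizer is basic, and $G\ge N^d$ for a transitive normal subgroup $N$ of $K$. For affine groups, take a system of imprimitivity of the linear group with summands of least dimension. For the other groups this is the O'Nan--Scott theorem \cite{LPS}; if $G$ is of twisted wreath type, then $K$ is of diagonal type with two factors.

Identify $\Delta$ with a line $\Delta\times\{\delta\}^{d-1}$. As $N^d\le G$, every element of $K$ is induced by an element of $G$ that preserves this line. Conversely, an element of $G$ that maps two distinct points of the line into the line fixes the first coordinate, and so induces an element of $K$. Since $K$ is transitive, we may ignore constant tuples. Hence $\RC(K)\le\RC(G)$.

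(b) Working coordinate by coordinate, we see that $K^d$ has complexity at most $\RC(K)$ on $\Delta^d$. So $\RC(K\wr P)\le\RC(K)\kappa(P)$, and Proposition~\ref{p: helly} gives one implication.

Conversely, let $K\wr P$ be $k$-ary. Then $K$ is $k$-ary, as in (a). If $\rk(P)$ is large, then by Lemma~\ref{l: primitive} a subgroup $E\cong\F_r^k$ of $P$ has a regular orbit, which we identify with $E$. Let $\omega_S$ have entry $\delta'\ne\delta$ on $S$ and $\delta$ elsewhere, and let $\supp(\omega)$ be the set of coordinates at which $\omega$ differs from $\delta$. This contradicts Example~\ref{ex: hyper} for the stabilizer of $(\delta,\dots,\delta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: base}]
We use two theorems of Liebeck and Shalev \cite[Theorems 1.3 and 1.4]{LSh}. First, an almost simple primitive group has base size at most an absolute constant, unless it is alternating or symmetric acting on subsets or partitions, or classical in a subspace action. Second, a primitive group with no alternating composition factor of degree greater than $d$, and no classical one of dimension greater than $d$, has base size bounded in terms of $d$.

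By Theorem~\ref{t: main}, the second result covers the affine and diagonal groups of bounded complexity. It also covers the almost simple groups, apart from those of large degree or dimension. For these, the proofs of Propositions~\ref{p: alt} and~\ref{p: classical} exclude every exception to the first result except $\Sym(n)$ on subsets.
\end{proof}

\end{document}
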